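\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathrm J}
\newcommand{\M}{\mathscr M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[The singular cohomology ring of symplectic quotients]{The singular cohomology ring of symplectic quotients by compact groups and the Kirwan complex}
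\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $G$ act in a Hamiltonian way on a compact symplectic manifold $M$, and let $\M_0$ be the quotient at a possibly singular zero level. From the fixed point data of the action we construct a differential bigraded algebra, the Kirwan complex. Its length is at most the largest rank $d$ of an isotropy group on the zero level, and its cohomology is the second page of a spectral sequence converging to $H^*(\M_0;\Q)$. For projective $M$ we prove that the ring $H^*(\M_0;\Q)$, with its weight filtration, is the cohomology ring of the Kirwan complex. This describes the ordinary cohomology of every GIT quotient of a smooth projective variety by a connected reductive group. It also gives a canonical and multiplicative form of Kirwan surjectivity at singular levels. For general symplectic manifolds the Kirwan complex still gives the Betti numbers when $d\le1$, but not when $d=2$: we construct two Hamiltonian $T^2$-manifolds with the same fixed point data whose quotients have different Betti numbers.
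\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected symplectic manifold $(M,\sigma)$ with a Hamiltonian action of a compact connected Lie group $G$ and momentum map $\J\colon M\to\g^*$. We write
\[
Z:=\J^{-1}(0),\qquad \M_0:=Z/G
\]
for the zero level and the \emph{symplectic quotient}. When $0$ is a regular value, the rational cohomology ring of $\M_0$ is known. Kirwan \cite{K84} showed that it is a quotient of $H^*_G(M)$, and the kernel can be read off from the fixed points of a maximal torus \cite{TW,Ma}. The subject of this paper is the singular cohomology ring $H^*(\M_0)$ when $0$ is a singular value.

The general results on singular quotients mostly concern substitutes for this ring: the equivariant cohomology $H^*_G(Z)$ \cite{K84,Br}, the cohomology of a partial desingularization $\widetilde\M_0$ \cite{K85}, and intersection cohomology \cite{K86,Wo,KW}. For $H^*(\M_0)$ itself there is Sjamaar's de Rham theorem \cite{Sj}, and there are computations in special cases, such as toric varieties \cite{Da,We1} and rank two bundles on a curve \cite{CLM}. Delarue, Ramacher and Schmitt \cite{DRS} studied circle actions. They constructed a non-canonical linear surjection $H^{\rm ev}_{S^1}(M)\to H^{\rm ev}(\M_0)$ when the fixed components in $Z$ have no odd cohomology, and showed that no such surjection exists in odd degrees. They left open the multiplicative structure and the case of general compact groups. Huang \cite{Hu} recently defined a Kirwan map at singular values for general groups, but its target is an equivariant cohomology of the level set. To our knowledge no description of $H^*(\M_0)$ for general $G$ has been available, even for projective $M$.

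Our approach uses no blow-ups. Let $T\subset G$ be a maximal torus with Weyl group $W$, and let $d$ be the largest rank of an isotropy group on $Z$. Along the fixed set $Z^S$ of a subtorus $S$, equivariant cohomology contains the classes of $BS$, which the orbit space does not see. We cancel these classes by means of the \emph{Kirwan complex}
\begin{equation}\label{eq:intro}
K^{p,q}=\Big(\bigoplus_{S_0\subsetneq\dots\subsetneq S_p}H^q_{T/S_0}\big(Z^{S_p}\big)\Big)^W,\qquad 0\le p\le d,
\end{equation}
where the $S_i$ run through a finite set of subtori. It is a differential bigraded algebra. By Proposition \ref{prop:Q} it is given by explicit formulas in terms of the \emph{fixed point data}, that is, the subring $H^*_T(M)\subset H^*_T(M^T)$ and the values of $\J$ on $M^T$. These are the data which describe regular quotients. Theorem \ref{thm:ss} provides a multiplicative spectral sequence
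\[
E_2^{p,q}=H^{p,q}(K)\ \Longrightarrow\ H^{p+q}(\M_0).
\]
Our main result, Theorem \ref{thm:main}, says that for projective $M$ there is an isomorphism of graded rings
\begin{equation}\label{eq:main}
H^*(\M_0;\Q)\cong H^*(K),
\end{equation}
under which $H^{p,q}(K)$ is the part of $H^{p+q}(\M_0)$ of weight $q$. No assumption is made on the singularities or on the existence of stable points. Thus the ordinary cohomology ring of any GIT quotient of a smooth projective variety is obtained from the fixed point data by finite-dimensional linear algebra.

The column $p=0$ gives Kirwan surjectivity at singular levels. Let $\mathcal B\subset H^*_G(M)$ be the subring of classes whose restriction to each $Z^S$ comes from $H^*_{T/S}(Z^S)$, and let $\mathcal N$ be the kernel of $H^*(\M_0)\to H^*_G(Z)$. The ideal $\mathcal N$ is nilpotent. For projective $M$, and for arbitrary $M$ if $d\le1$, Theorem \ref{thm:kirwan} gives a canonical surjective ring homomorphism
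\[
\kappa\colon\mathcal B\longrightarrow H^*(\M_0)/\mathcal N ,
\]
and the remaining columns compute $\mathcal N$. In the projective case the target of $\kappa$ is the image of $H^*(\M_0)$ in intersection cohomology. For circle actions we obtain a canonical and multiplicative version of the surjection of \cite{DRS}. The example of points in the plane shows that surjectivity onto all of $H^{\rm ev}(\M_0)$ fails in rank two.

Our second main result shows that \eqref{eq:main} cannot be extended to all symplectic manifolds. In Theorem \ref{thm:counter} we construct two Hamiltonian $T^2$-manifolds with isomorphic fixed point data whose quotients have different Betti numbers. The difference is caused by a Massey product, which appears as a differential $d_2$. So from rank two on, and in contrast with regular levels, the cohomology of a singular symplectic quotient is not a function of the fixed point data. We do not decide whether the spectral sequence degenerates for all non-projective K\"ahler manifolds, or for all actions with isolated fixed points.

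Several ingredients are taken from earlier work. Resolving an equivariant space by its fixed point sets is a standard device of equivariant homotopy theory \cite{El,Sl}. The relations in Proposition \ref{prop:Q} are those of Tolman and Weitsman \cite{TW} for tori, and of Ellingsrud and Str\o mme \cite{ES}, Brion \cite{Br} and Martin \cite{Ma} for non-abelian groups; we reprove them because we need them at singular levels. The weight argument follows Deligne \cite{De} and Morgan \cite{Mo}, and has precedents for toric varieties \cite{Da,We1}. The definition of $\mathcal B$ is analogous to the truncation conditions by which Kiem and Woolf \cite{KW} describe intersection cohomology.

\section{Background and setup}

\subsection{Hamiltonian $G$-manifolds and their symplectic quotients}\label{sec:facts}

All cohomology has rational coefficients. We keep the notation above and assume $Z\neq\emptyset$. Let $\iota\colon Z\to M$ be the inclusion and $\pi^*\colon H^*(\M_0)\to H^*_G(Z)$ the pullback. Let $N$ be the normalizer of $T$, and regard $R:=H^*(BT)$ as a ring of polynomials on $\ft$.

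For a subtorus $S\subset T$ with Lie algebra $\fs$ put $R_S:=H^*(B(T/S))\subset R$. The centralizer $L_S$ of $S$ is connected. We denote its Weyl group by $W_S$ and the product of its positive roots by $\Delta_S\in R$. The fixed set $M^S$ is a compact, possibly disconnected, Hamiltonian $L_S$-manifold. By equivariance $\J$ maps it to $\fl_S^*$, so its zero level is $Z^S$. In particular, $\J$ takes a constant value $\J(F)\in\ft^*$ on each component $F$ of $M^T$. The number $d$ is the largest dimension of a subtorus $S$ with $Z^S\ne\emptyset$.

We use the following standard facts.
\begin{enumerate}
\item[(a)] For a compact Hamiltonian $L$-manifold $Y$, with $L$ compact and connected, the restriction from $H^*_L(Y)$ to the equivariant cohomology of the zero level is onto, whether or not $0$ is regular. If $L=T$, then $H^*_T(Y)$ is free over $R$ and injects into $H^*_T(Y^T)$. See \cite[Section 5]{K84}.
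\item[(b)] The negative gradient flow of the norm square of the momentum map gives an equivariant deformation retraction of the open Morse stratum onto the zero level \cite{Le}. In particular, for small $\varepsilon>0$ the compact manifold with boundary $\{|\J|^2\le\varepsilon\}$ retracts onto $Z$.
\item[(c)] For an $L_S$-space $Y$ one has $H^*_{L_S}(Y)=H^*_T(Y)^{W_S}$ and $H^*_T(Y)=R\otimes_{R^{W_S}}H^*_{L_S}(Y)$. Integration over $L_S/T$ sends $\Delta_Sf$ to $\pm|W_S|f$ for $f\in H^*_{L_S}(Y)$.
\item[(d)] If $S$ acts trivially on a $T$-space $Y$, a splitting $T\cong T/S\times S$ gives $H^*_T(Y)=H^*_{T/S}(Y)\otimes H^*(BS)$, naturally in $Y$. We therefore regard $H^*_{T/S}(Y)$ as a subring of $H^*_T(Y)$.
\end{enumerate}

By (b) and equivariant triangulation \cite{Il}, $Z$ has the equivariant homotopy type of a finite $G$-CW complex. It also has that of a finite $T$-CW complex whose isotropy groups all occur in $M$.

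\begin{lem}\label{lem:conner}
Pullback gives an isomorphism $H^*(\M_0)\cong H^*(Z/T)^W$.
\end{lem}

\begin{proof}
The right-hand side is $H^*(Z/N)$. By induction over equivariant cells it suffices to show that $N\backslash G/H$ is rationally acyclic for every closed subgroup $H\subset G$. The closed manifold $N\backslash G$ is rationally acyclic, and by the theorem of Conner and Oliver \cite{Ol} so is its quotient by any compact Lie group.
\end{proof}

\subsection{Fixed point data}

\begin{definition}
The \emph{fixed point data} of $M$ consist of the graded ring $H^*(M^T)$ with its $W$-action, the values $\J(F)$ on the components of $M^T$, and the subring
\[
A:=H^*_T(M)\ \subset\ \mathcal H:=H^*(M^T)\otimes R .
\]
\end{definition}

An isomorphism of fixed point data is a $W$-equivariant isomorphism of the graded rings $H^*(M^T)$ which matches the values $\J(F)$ and the subrings $A$.

\section{The Kirwan complex}

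\subsection{Equivariant cohomology of the sets $Z^S$}

For a subtorus $S\subset T$ we define, using only the fixed point data,
\begin{align*}
A_S&:=\{f\in\mathcal H\mid \varrho f\in A\text{ for some }\varrho\in R\text{ with }\varrho|_{\fs}\ne0\},\\
I'_S&:=\sum_{\xi\in\ft}\{f\in A_S\mid f|_F=0\text{ for all $F$ with }\langle\J(F),\xi\rangle\le0\},\\
I_S&:=\text{the ideal of $A_S$ generated by }\{f\in A_S^{W_S}\mid \Delta_Sf\in I'_S\}.
\end{align*}
Put $Q_S:=A_S/I_S$. For $S_0\subset S$ let $Q_{S_0,S}\subset Q_S$ be the image of $A_S\cap\big(H^*(M^T)\otimes R_{S_0}\big)$.

\begin{prop}\label{prop:Q}
One has $A_S=H^*_T(M^S)$, and restriction to $Z^S$ induces isomorphisms
\[
Q_S\cong H^*_T(Z^S),\qquad Q_{S_0,S}\cong H^*_{T/S_0}(Z^S).
\]
In particular $H^*_{T/S_0}(M^S)\to H^*_{T/S_0}(Z^S)$ is onto. For $S\subset S'$ the inclusion $A_S\subset A_{S'}$ induces the restriction from $Z^S$ to $Z^{S'}$.
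\end{prop}

\begin{proof}
Put $Y:=M^S$. By (a) we have $A\subset H^*_T(Y)\subset\mathcal H$.

\emph{Step 1: $A_S=H^*_T(Y)$.} By the localization theorem \cite{AB}, the cokernel of $A\to H^*_T(Y)$ is annihilated by a product of linear forms which do not vanish on $\fs$. Hence $H^*_T(Y)\subset A_S$. For the converse, (d) gives
\[
\mathcal H/H^*_T(Y)=D\otimes H^*(BS)
\]
for a non-negatively graded $R_S$-module $D$. An element $\varrho\in R$ acts on the component of lowest $D$-degree of a given element as multiplication by $\varrho|_\fs$. If $\varrho|_\fs\ne0$, it therefore acts injectively. So $\varrho f\in A$ implies $f\in H^*_T(Y)$. By (d) it also follows that $H^*_{T/S_0}(Y)=A_S\cap(H^*(M^T)\otimes R_{S_0})$.

\emph{Step 2: the abelian kernel.} Let $\phi\colon Y\to\ft^*$ be the momentum map of $T$, and $Y_0:=\phi^{-1}(0)$. We show that $I'_S$ is the kernel of $H^*_T(Y)\to H^*_T(Y_0)$.

Each $\phi^\xi:=\langle\phi,\xi\rangle$ is an equivariantly perfect Morse--Bott function whose critical components are compact Hamiltonian $T$-manifolds. By (a), a class vanishing on the $T$-fixed points in $\{\phi^\xi\le0\}$ vanishes on the critical components in this set. By perfection it vanishes on the whole set, which contains $Y_0$. So $I'_S$ lies in the kernel.

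For the other inclusion, identify $\ft$ with $\ft^*$ by an inner product. For $\beta\in\ft$ let $Y_\beta$ be the critical set of $\phi^\beta$ at the level $|\beta|^2$, and let $e_\beta$ be the Euler class of its negative normal bundle. The critical set of $|\phi|^2$ is a finite union of sets $C_\beta:=Y_\beta\cap\phi^{-1}(\beta)$, with $C_0=Y_0$. The equivariant perfection of $|\phi|^2$ \cite[Sections 3--5]{K84} has two consequences. A class vanishing on all $C_\beta$ is zero. A class vanishing on all $C_{\beta'}$ with $|\beta'|<|\beta|$ restricts on $C_\beta$ to a multiple of $e_\beta$.

Suppose $f\ne0$ vanishes on $Y_0$, and choose $\beta\neq0$ of least norm with $f|_{C_\beta}\ne0$. By (a), applied to $\phi-\beta$ on $Y_\beta$, we can write $f|_{C_\beta}=(e_\beta g)|_{C_\beta}$ with $g\in H^*_T(Y_\beta)$. By the perfection of $\phi^\beta$ there is a class $f'$ which vanishes on $\{\phi^\beta<|\beta|^2\}$ and restricts to $e_\beta g$ on $Y_\beta$. This class lies in $I'_S$. It vanishes on $C_{\beta'}$ whenever $\beta'\ne\beta$ and $|\beta'|\le|\beta|$, since then $\langle\beta',\beta\rangle<|\beta|^2$. Replacing $f$ by $f-f'$ and repeating, we reach $0$ after finitely many steps. Hence $f\in I'_S$.

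\emph{Step 3: the non-abelian kernel.} We claim that for $f\in H^*_{L_S}(Y)=A_S^{W_S}$,
\[
f|_{Z^S}=0\iff(\Delta_Sf)|_{Y_0}=0 .
\]
If the right-hand side holds, we restrict to $Z^S\subset Y_0$ and integrate over $L_S/T$. By (c) this gives $f|_{Z^S}=0$.

Conversely, $\J$ restricts to a $T$-equivariant map $Y_0\to(\fl_S/\ft)^*$ with zero set $Z^S$. The Euler class $\pm\Delta_S$ of this representation therefore vanishes on $Y_0\setminus Z^S$. If $f|_{Z^S}=0$, then by (b) the class $f$ vanishes on an invariant neighbourhood of $Z^S$. These two open sets cover $Y_0$, so the product $\Delta_Sf$ vanishes on $Y_0$. This proves the claim.

By (a) the map $H^*_{L_S}(Y)\to H^*_{L_S}(Z^S)$ is onto, and by the claim and Step 2 its kernel is the set generating $I_S$. Tensoring with the free $R^{W_S}$-module $R$ gives $Q_S\cong H^*_T(Z^S)$. The assertions about $T/S_0$ follow from (d), and the last assertion is clear.
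\end{proof}

\subsection{Definition of the complex}

Fix a finite $W$-invariant set $\Sc$ of subtori which contains the trivial group $1$ and the identity components of all isotropy groups of $T$ on $M$. Any such set will do. Put
\[
C^{p,q}:=\bigoplus_{S_0\subsetneq\dots\subsetneq S_p}Q^q_{S_0,S_p},\qquad S_i\in\Sc,
\]
and view its elements as functions on chains. For $a\in C^{p,q}$ and $b\in C^{p',q'}$ define
\begin{align*}
(\delta a)(S_0,\dots,S_{p+1})&:=\sum_{i=0}^{p+1}(-1)^i\,a(S_0,\dots,\widehat{S_i},\dots,S_{p+1}),\\
(ab)(S_0,\dots,S_{p+p'})&:=(-1)^{qp'}\,a(S_0,\dots,S_p)\cdot b(S_p,\dots,S_{p+p'}).
\end{align*}
Here each term is mapped to the ring attached to the full chain, by means of the inclusions $Q_{S_i,S}\subset Q_{S_0,S}$ and the restrictions $Q_{S_0,S}\to Q_{S_0,S'}$. This makes $C$ a differential algebra, graded by $p+q$, on which $W$ acts.

\begin{definition}
The \emph{Kirwan complex} of $M$ is $K:=C^W$. We write $H^{p,q}(K)$ for its cohomology at $K^{p,q}$.
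\end{definition}

By Proposition \ref{prop:Q} this is the complex \eqref{eq:intro}. Each $K^{p,q}$ is finite-dimensional, and $K^{p,q}=0$ for $p>d$ because $Z^{S_p}$ is then empty.

Replacing $Q_{S_0,S_p}$ by the larger ring $Q_{S_p}$ gives a complex $\widetilde C\supset C$. Inserting the trivial group at the start of a chain is a contracting homotopy for it, so
\begin{equation}\label{eq:tilde}
H^0(\widetilde C)=H^*_T(Z),\qquad H^p(\widetilde C)=0\quad\text{for }p>0 .
\end{equation}

\section{A spectral sequence for the singular cohomology}

Choose a finite $W$-invariant set $\Xi$ of characters of $T$ which contains a basis of the character lattice of $T/S$ for each $S\in\Sc$. Let $\Xi_S$ consist of the characters in $\Xi$ that are trivial on $S$, and put
\[
E_S:=\prod_{\chi\in\Xi_S}S^\infty ,
\]
where $T$ acts on the factor with index $\chi$ through $\chi$. Then $E_S$ is contractible, $T/S$ acts freely on it, and for $S\subset S'$ there is an equivariant projection $E_S\to E_{S'}$. For a $T$-space $Y$ define a simplicial space by
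\begin{equation}\label{eq:X}
X_p(Y):=\bigsqcup_{S_0\subseteq\dots\subseteq S_p}\big(Y^{S_p}\times E_{S_0}\big)/T .
\end{equation}
The face maps omit one member of the chain. The first is induced by $E_{S_0}\to E_{S_1}$, the last by $Y^{S_p}\subset Y^{S_{p-1}}$, and the others are identities. There is an augmentation $X_\bullet(Y)\to Y/T$.

Let $H^*(X_\bullet(Y))$ be the cohomology of the double complex of singular cochains, with the Alexander--Whitney product. The augmentation induces a ring homomorphism into it, and filtering by $p$ gives a multiplicative spectral sequence
\begin{equation}\label{eq:ssX}
E_1^{p,q}=H^q(X_p(Y))=\bigoplus_{S_0\subseteq\dots\subseteq S_p}H^q_{T/S_0}(Y^{S_p})\ \Longrightarrow\ H^{p+q}(X_\bullet(Y)).
\end{equation}

\begin{prop}\label{prop:descent}
The augmentation induces an isomorphism $H^*(Z/T)\cong H^*(X_\bullet(Z))$.
\end{prop}

\begin{proof}
Both $H^*(Y/T)$ and $H^*(X_\bullet(Y))$ are invariant under equivariant homotopy, and both have Mayer--Vietoris sequences for the attachment of an equivariant cell. By Section \ref{sec:facts} it therefore suffices to treat $Y=T/H$, where the identity component $H^\circ$ belongs to $\Sc$.

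In this case only chains with $S_p\subset H^\circ$ contribute, and the corresponding component of $X_p(Y)$ is $E_{S_0}/H$. Appending $H^\circ$ to a chain is a contracting homotopy for the complex $E_1^{\bullet,q}$. So $E_2$ is concentrated in the column $p=0$, where it equals $H^*(E_{H^\circ}/H)$. This is the cohomology of the classifying space of the finite group $H/H^\circ$, hence equal to $\Q$.
\end{proof}

\begin{thm}\label{thm:ss}
For every compact Hamiltonian $G$-manifold there is a multiplicative spectral sequence
\[
E_2^{p,q}=H^{p,q}(K)\ \Longrightarrow\ H^{p+q}(\M_0)
\]
with the following properties.
\begin{enumerate}
\item $E_2^{p,q}=0$ if $p>d$, and also if $p>0$ and $q\le1$.
\item $E_2^{0,*}$ is the ring of all $a\in H^*_G(Z)$ with $a|_{Z^S}\in H^*_{T/S}(Z^S)$ for every subtorus $S$. The edge homomorphism is $\pi^*$.
\item The sequence degenerates at $E_2$ if $d\le1$, and also if $d\le2$ and $H^{\rm odd}(M)=0$.
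\end{enumerate}
\end{thm}

\begin{proof}
An element $w\in W$ maps $E_S$ to $E_{wS}$ by permuting the factors. If $n\in N$ represents $w$, put $n[z,e]:=[nz,we]$. This defines an action of $N$ on $X_\bullet(Z)$ which is compatible with the augmentation. The connected group $T$ acts trivially on cohomology, so $W$ acts on \eqref{eq:ssX}.

By Proposition \ref{prop:Q}, the normalized subalgebra of $E_1$, formed by the cochains vanishing on chains with a repetition, is $C$. Hence $E_2=H(C)$. Taking $W$-invariants is exact. Proposition \ref{prop:descent} and Lemma \ref{lem:conner} now give the spectral sequence.

The first part of (1) was noted above. For $q\le1$ we have $C^{\bullet,q}=\widetilde C^{\bullet,q}$ by (d), so the second part follows from \eqref{eq:tilde}.

A $0$-cocycle is a family $a_S\in H^*_{T/S}(Z^S)$ with $a_S=a_1|_{Z^S}$. It is determined by $a_1\in H^*_T(Z)$, and it is invariant exactly when $a_1\in H^*_G(Z)$. The condition for $S\in\Sc$ implies the condition for all subtori, because each component of $M^S$ is a component of $M^{S'}$ for some $S'\in\Sc$ containing $S$. This proves (2).

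If $d\le1$ there is no room for differentials. If $H^{\rm odd}(M)=0$, then $H^*_T(M)$ and hence $\mathcal H$ are concentrated in even degrees. So $K^{p,q}=0$ for odd $q$, and $d_2=0$. For $d\le2$ there are no further differentials.
\end{proof}

\section{The cohomology ring of projective quotients}

We call $M$ \emph{projective} if it is a smooth closed $G$-invariant subvariety of $\PP(V)$ for a unitary representation $V$, with the Fubini--Study form and its standard momentum map. The open Morse stratum of $|\J|^2$ is then the semistable set $U$, and $Z\subset U$ induces a homeomorphism from $\M_0$ to the GIT quotient $U\git G_\C$ \cite[Section 8]{K84}. So $H^*(\M_0)$ carries Deligne's mixed Hodge structure. We write $\gr_q$ for its part of weight $q$.

\begin{thm}\label{thm:main}
Let $M$ be projective. Then the spectral sequence of Theorem \ref{thm:ss} degenerates at $E_2$ and induces the weight filtration, so that
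\[
\gr_qH^{p+q}(\M_0)=H^{p,q}(K).
\]
Moreover, there is an isomorphism of graded $\Q$-algebras $H^*(\M_0)\cong H^*(K)$ inducing these identifications.
\end{thm}

\begin{proof}
\emph{Step 1: an algebraic model.} For $m\ge1$ put $E^m_S:=\prod_{\chi\in\Xi_S}(\C^{m+1}\setminus0)$ and
\[
X^m_p:=\bigsqcup_{S_0\subseteq\dots\subseteq S_p}\big(U^{S_p}\times E^m_{S_0}\big)/T_\C .
\]
Choose a basis $\Xi'\subset\Xi_{S_0}$ of the characters of $T/S_0$. Projection onto the factors indexed by $\Xi'$ exhibits the corresponding component as a Zariski locally trivial bundle with smooth fibre over a product of copies of $\PP^m$. Thus $X^m_\bullet$ is a smooth simplicial variety, with an algebraic augmentation to $U\git G_\C$.

Replacing $S^\infty$ by $S^{2m+1}$ in \eqref{eq:X} gives a simplicial space which maps both to $X_\bullet(Z)$ and to $X^m_\bullet$, compatibly with the augmentations. By (b), the set $U^S$ retracts $T$-equivariantly onto $Z^S$. Hence both maps are isomorphisms on $H^q$ of each term for $q\le2m$. In any fixed range of degrees, and for $m$ large, we may therefore identify \eqref{eq:ssX} with the spectral sequence of $X^m_\bullet$.

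\emph{Step 2: purity.} We claim that $H^q(X^m_p)$ is pure of weight $q$ for $q\le2m$. By Proposition \ref{prop:Q}, restriction maps
\[
H^q\big((M^{S_p}\times E^m_{S_0})/T_\C\big)=H^q_{T/S_0}(M^{S_p})
\]
onto the cohomology of the corresponding component of $X^m_p$. Dropping the factors not indexed by $\Xi'$ maps the variety on the left to a bundle with fibre $M^{S_p}$ over a product of projective spaces. This map is an isomorphism on $H^q$ for $q\le2m$. Its target is smooth and complete, so has pure cohomology, and the claim follows.

\emph{Step 3: degeneration.} The spectral sequence of a simplicial variety is a spectral sequence of mixed Hodge structures \cite[8.3.5]{De}. For $r\ge2$ the differential $d_r$ maps a pure structure of weight $q$ to one of weight $q-r+1$, so it vanishes. Letting $m$ grow gives the degeneration in all degrees.

It follows that $E_2^{p,q}$ is the part of weight $q$ of $H^{p+q}(X^m_\bullet)$. By Proposition \ref{prop:descent} and Lemma \ref{lem:conner}, the algebraic augmentation embeds $H^*(\M_0)$ as the space of $W$-invariants. Morphisms of mixed Hodge structures are strict for the weight filtration. This proves the first assertion. Since the spectral sequence is multiplicative, we also get $\gr H^*(\M_0)=H^*(K)$ as algebras.

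\emph{Step 4: the ring structure.} Put $H:=H^*(\M_0)$. The cup product is a morphism of mixed Hodge structures \cite[8.2.11]{De}. Deligne's splitting of the weight filtration over $\C$ is functorial and compatible with tensor products. It therefore gives a filtered isomorphism of graded algebras $\gr H\otimes\C\to H\otimes\C$ inducing the identity on $\gr H$. The isomorphisms with this property form a torsor, defined over $\Q$, under the unipotent group of filtered automorphisms of the graded algebra $H$ which are trivial on $\gr H$. In characteristic zero such a torsor has a rational point. This is the required isomorphism.
\end{proof}

\begin{cor}
Let $M$ be projective.
\begin{enumerate}
\item The graded ring $H^*(\M_0)$ and its weight filtration are determined by the fixed point data.
\item The weights of $H^k(\M_0)$ lie between $k-d$ and $k$.
\item The virtual Poincar\'e polynomial of $\M_0$ is
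\[
\sum_{p,q}(-1)^p\dim\gr_qH^{p+q}(\M_0)\,t^q=\sum_{\mathbf S}(-1)^{p}\sum_q\dim H^q_{T/S_0}(Z^{S_p})^{W_{\mathbf S}}\,t^q .
\]
Here $\mathbf S=(S_0\subsetneq\dots\subsetneq S_p)$ runs through the $W$-orbits of chains in $\Sc$, and $W_{\mathbf S}$ is the stabilizer of the chain.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), given two manifolds with isomorphic data, choose one set $\Sc$ for both. Their Kirwan complexes are then isomorphic. Part (2) holds because $0\le p\le d$, and (3) is the Euler characteristic of $K^{\bullet,q}$.
\end{proof}

\begin{example}
Let $M=\PP(V)$. The only component of $M^S$ which can meet $Z$ is $\PP(V^S)$, and $H^*_T(\PP(V^S))=R[h]/\prod(h-\chi)$, where $\chi$ runs through the weights of $V^S$ with multiplicity. On this component $I'_S$ is generated by the products
\[
\prod_{\langle\chi,\xi\rangle\le0}(h-\chi),\qquad\xi\in\ft,
\]
and $Q_{S_0,S}$ is the image of $R_{S_0}[h]$. Thus Theorem \ref{thm:main} expresses the cohomology ring of $\PP(V)\git G_\C$ through the weights of $V$ and the roots of $G$. This applies, for instance, to the GIT moduli spaces of hypersurfaces of any degree and dimension.
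\end{example}

\begin{rem}
One cannot expect to replace the ranks of $\delta$ by a purely combinatorial formula. Projective toric varieties are among our quotients, and their Betti numbers are not determined by the face lattice of the polytope \cite{Mc}.
\end{rem}

\section{Singular Kirwan surjectivity}

\subsection{The surjectivity theorem}

Let
\[
\mathcal B:=\big\{a\in H^*_G(M)\ \big|\ a|_{Z^S}\in H^*_{T/S}(Z^S)\text{ for all subtori }S\subset T\big\},\qquad \mathcal N:=\ker\pi^* .
\]

\begin{thm}\label{thm:kirwan}
For every $M$, any product of $d+1$ elements of $\mathcal N$ vanishes, and $\pi^*H^*(\M_0)\subset\iota^*\mathcal B$. Suppose that $M$ is projective, or that $d\le1$, or that $d\le2$ and $H^{\rm odd}(M)=0$. Then this inclusion is an equality, and
\[
\kappa:=(\pi^*)^{-1}\circ\iota^*\colon\ \mathcal B\longrightarrow H^*(\M_0)/\mathcal N
\]
is a surjective homomorphism of graded rings with kernel $\mathcal B\cap I_1$. The ideal $\mathcal N$ has a filtration whose graded pieces are the $H^{p,*}(K)$ with $1\le p\le d$.
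\end{thm}

\begin{proof}
Let $F^\bullet$ be the filtration of $H^*(\M_0)$ given by the spectral sequence. It is multiplicative, $F^{d+1}=0$, and $F^1=\mathcal N$ by Theorem \ref{thm:ss}(2). Since $\iota^*$ is onto, the same statement gives $E_2^{0,*}=\iota^*\mathcal B$. The image of $\pi^*$ is $E_\infty^{0,*}\subset E_2^{0,*}$. Under the stated hypotheses $E_\infty=E_2$, by Theorem \ref{thm:ss}(3) or Theorem \ref{thm:main}. The kernel of $\iota^*$ is given by Proposition \ref{prop:Q}.
\end{proof}

If $d=0$, then $\mathcal B=H^*_G(M)$, $\mathcal N=0$, and $\kappa$ is Kirwan's map.

\subsection{Consequences and remarks}

\begin{cor}\label{cor:circle}
Let $G=S^1$ and $R=\Q[u]$. For every $k$ there is an exact sequence
\[
H^k(\M_0)\xrightarrow{\ \pi^*\ }H^k_{S^1}(Z)\longrightarrow\big(H^*(Z^{S^1})\otimes u\Q[u]\big)^k\longrightarrow\mathcal N\cap H^{k+1}(\M_0)\longrightarrow0 .
\]
If $H^{\rm odd}(Z^{S^1})=0$, then $\kappa\colon\mathcal B^{\rm ev}\to H^{\rm ev}(\M_0)$ is a canonical surjective ring homomorphism.
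\end{cor}

\begin{proof}
For $\Sc=\{1,S^1\}$ the Kirwan complex is $H^*_{S^1}(Z)\oplus H^*(Z^{S^1})\to H^*(Z^{S^1})\otimes\Q[u]$. Cancelling $H^*(Z^{S^1})$ gives the sequence. Under the last hypothesis it shows that $\mathcal N$ lies in odd degrees.
\end{proof}

The next statement relates singular cohomology to intersection cohomology and to Kirwan's partial desingularization.

\begin{cor}
Let $M$ be projective. The kernel of $H^*(\M_0)\to IH^*(\M_0)$ is $\mathcal N$. If there are stable points, so that $\widetilde\M_0$ is defined, the kernel of $H^*(\M_0)\to H^*(\widetilde\M_0)$ is also $\mathcal N$. In both cases the image is isomorphic to $\mathcal B/(\mathcal B\cap I_1)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $\mathcal N\cap H^k(\M_0)$ is the subspace of weights less than $k$. For a complete variety this subspace is the kernel of the map to intersection cohomology \cite{We2}. It is also the kernel of the pullback to any smooth complete variety mapping onto $\M_0$ \cite[8.2.5]{De}. Apply this to a resolution of the projective orbifold $\widetilde\M_0$, and note that $H^*(\widetilde\M_0)$ is pure.
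\end{proof}

\section{Points in the plane and products of spheres}

\subsection{Points in the plane}

Let $G=\mathrm{SU}(3)$ act on $M=(\PP^2)^{3m}$, $m\ge2$, with the same Fubini--Study form on each factor. Then $\M_0$ is the moduli space of $3m$ ordered points in the plane, and $d=2$.

\begin{prop}\label{prop:plane}
One has $H^3(\M_0)=0$, and
\[
\dim\gr_2H^4(\M_0)=\frac{(3m)!}{6\,(m!)^3}-\binom{3m}{m}+3m-1 .
\]
\end{prop}

\begin{proof}
Take $\Sc=\{1,T_1,T_2,T_3,T\}$, where $T_1=\{\mathrm{diag}(s^2,s^{-1},s^{-1})\}$ and $T_2,T_3$ are its conjugates. Let $\mathcal I$ be the set of $m$-element subsets of $\{1,\dots,3m\}$, and $\mathcal P$ the set of unordered partitions into three such subsets. The components of $Z^{T_i}$ are indexed by $\mathcal I$, according to which points lie at the $i$-th coordinate point. The set $Z^T$ consists of the ordered partitions, and $W$ acts freely on it.

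By (d), the term of $\widetilde C/C$ in degree $q=2$ attached to a chain is $H^0(Z^{S_p})\otimes H^2(BS_0)$. So the invariant part of this quotient is a two-term complex
\[
\Q^{\mathcal I}\oplus(\Q^2)^{\mathcal P}\longrightarrow(\Q^3)^{\mathcal P}.
\]
The map $\Q^2=H^2(BT)\to\bigoplus_iH^2(BT_i)=\Q^3$ is injective, and its image consists of the triples with sum zero. Cancelling it and using \eqref{eq:tilde}, we find that $H^{\bullet,2}(K)$ is the cohomology of
\[
H^2_G(Z)\longrightarrow\Q^{\mathcal I}\xrightarrow{\ \partial\ }\Q^{\mathcal P},\qquad(\partial f)\{I,I',I''\}=f(I)+f(I')+f(I'').
\]
The space $H^2_G(Z)$ is spanned by the hyperplane classes of the factors. Up to a common sign, the $i$-th class maps to the function equal to $2$ if $i\in I$ and to $-1$ otherwise. Hence the image of the first map is the $(3m-1)$-dimensional space of functions $f(I)=\sum_{i\in I}\lambda_i$ with $\sum_i\lambda_i=0$.

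Conversely, suppose $\partial f=0$, and fix $i\ne j$. Exchanging $i$ and $j$ between two blocks shows that $f(A\cup\{i\})-f(A\cup\{j\})$ takes the same value on any two disjoint $(m-1)$-subsets $A$ avoiding $i$ and $j$. Any two such subsets are disjoint from a third one, so this difference does not depend on $A$. Therefore $f(I)=\sum_{i\in I}\lambda_i$ for suitable $\lambda_i$, and $\partial f=0$ forces $\sum_i\lambda_i=0$.

Thus $H^{1,2}(K)=0$, and $H^{2,2}(K)$ has the stated dimension. The other contributions to $H^3$ vanish because $K^{p,q}=0$ for odd $q$. Theorem \ref{thm:main} completes the proof.
\end{proof}

For $m=3$ we obtain $\dim H^4(\M_0)\ge204$, whereas $\dim H^4_G(M)=46$. So there is no linear surjection $H^4_G(M)\to H^4(\M_0)$, although the fixed points are isolated. The even-degree surjectivity of \cite{DRS} is therefore special to rank one, and $\mathcal N$ cannot be omitted from Theorem \ref{thm:kirwan}.

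\subsection{A product of four spheres}

Let $S^1$ rotate $P:=(S^2)^4$ diagonally, with the sum of the four heights as momentum map. This is the example by which \cite{DRS} detects odd cohomology. Write $Z_P$ for its zero level and $X:=Z_P/S^1$. The fixed points in $Z_P$ form the set $\mathcal E$ of the six sign vectors $\epsilon\in\{\pm1\}^4$ with sum zero.

Let a second circle $\mathbb T$ rotate only the first sphere, and write $H^*(B\mathbb T)=\Q[c]$. The ring $H^*_{S^1\times\mathbb T}(P)$ is generated by $u$, $c$ and classes $x_1,\dots,x_4$ whose values at a fixed point $\epsilon$ are
\begin{equation}\label{eq:x}
x_1=\epsilon_1(u+c),\qquad x_i=\epsilon_iu\quad(i=2,3,4).
\end{equation}

\begin{lem}\label{lem:X}
The $\Q[c]$-module $H^{\rm ev}_{\mathbb T}(X)$ is free, and $H^{\rm odd}_{\mathbb T}(X)$ is two-dimensional and concentrated in degree $3$.
\end{lem}

\begin{proof}
By (a), $H^*_{S^1}(Z_P)$ is a quotient of $H^*_{S^1}(P)$. So $H^*_{S^1\times\mathbb T}(Z_P)$ is even, free over $\Q[c]$, and generated by $u,c,x_i$. Since $S^1$ acts freely off $\mathcal E$, we have $H^*_{\mathbb T}(X,\mathcal E)=H^*_{S^1\times\mathbb T}(Z_P,\mathcal E)$. Comparing the sequences of the two pairs shows that $H^{\rm ev}_{\mathbb T}(X)$ is the kernel of
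\[
\rho\colon H^*_{S^1\times\mathbb T}(Z_P)\longrightarrow\bigoplus_{\mathcal E}\Q[u,c]/\Q[c],
\]
and that $H^{\rm odd}_{\mathbb T}(X)$ is its cokernel, shifted up by one degree. The kernel is a submodule of a free module, hence free.

In degree $2$ the image of $\rho$ is spanned by $u$ and the $\epsilon_iu$. It has dimension $4$, so the cokernel has dimension $2$.

Every function on $\mathcal E$ is a linear combination of $1$, $\epsilon_j$ and $\epsilon_j\epsilon_k$ with $j,k\ge2$. Hence the polynomials in $u,c,x_2,x_3,x_4$ yield all elements $f(\epsilon)u^kc^l$ with $k\ge2$. Modulo these, the classes $uc$, $x_jc$ and $x_1x_j$ map to $uc$, $\epsilon_juc$ and $\epsilon_1\epsilon_juc$. On $\mathcal E$ we have $\epsilon_1\epsilon_2=\epsilon_3\epsilon_4$, and similarly for the other indices. So we obtain all $f(\epsilon)uc$, and then all $f(\epsilon)uc^l$ with $l\ge1$. Thus $\rho$ is onto in degrees at least $4$.
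\end{proof}

\begin{rem}
The unstable strata of $P$ have real codimension at least $6$, so $H^2_{S^1}(Z_P)$ and $H^4_{S^1}(Z_P)$ have dimensions $5$ and $11$. The computation above with $c=0$ and Corollary \ref{cor:circle} give $b_2(X)=1$, $b_3(X)=2$ and $b_4(X)=5$. Since $H^*_{S^1}(P)$ is generated in degree $2$, no graded ring homomorphism maps it onto $H^{\rm ev}(X)$. Passing to a subring such as $\mathcal B$ is therefore necessary, already for circle actions.
\end{rem}

\subsection{Failure of degeneration for symplectic manifolds}

\begin{thm}\label{thm:counter}
There are compact connected Hamiltonian $T^2$-manifolds $M$ and $M'$ of dimension $22$ with isomorphic fixed point data such that
\[
b_9(\M'_0)=b_9(\M_0)+8 .
\]
In particular, the spectral sequence of $M$ has $d_2\neq0$, and $\pi^*H^*(\M_0)\ne\iota^*\mathcal B$.
\end{thm}

\begin{proof}
\emph{Step 1: a family of Hamiltonian manifolds.} Let $(B,\omega)$ be a closed symplectic manifold and $Y\to B$ a principal $\mathbb T^2$-bundle with Chern classes $c_1,c_2$. Put
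\[
M:=Y\times_{\mathbb T^2}(P\times P).
\]
The coupling form plus a large multiple of $\omega$ is symplectic on $M$ \cite{GLS}. The fibrewise action of $T^2=S^1\times S^1$ is Hamiltonian, with the fibrewise momentum map. So $\M_0=Y\times_{\mathbb T^2}(X\times X)$.

The fixed set $M^{T^2}$ is a disjoint union of copies of $B$. By the Leray--Hirsch theorem, $H^*_{T^2}(M)$ is generated by $H^*(B)\otimes R$ and two copies of the classes \eqref{eq:x}, with $c$ replaced by $c_1$ and $c_2$ respectively. Hence the fixed point data depend only on the ring $H^*(B)$ with the classes $c_1,c_2$.

Let $\mathcal A$ denote Sullivan's polynomial forms. By the Eilenberg--Moore theorem \cite{FHT}, $H^*(\M_0)$ is the cohomology of
\[
\mathcal A(B)\otimes^{L}_{\Q[c_1,c_2]}\big(\mathcal A(X_{\mathbb T})\otimes\mathcal A(X_{\mathbb T})\big),
\]
where $X_{\mathbb T}$ is the Borel construction. The ring $\Q[c]$ has global dimension one, so the differential module $\mathcal A(X_{\mathbb T})$ is quasi-isomorphic to its cohomology. By Lemma \ref{lem:X} this is the sum of a free module and of two copies of $\Q[c]/(c)$ in degree $3$. Let $f(t)$ count the generators of the free module, and let $Y_j\to B$ be the circle bundle with class $c_j$. The Poincar\'e polynomials then satisfy
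\begin{equation}\label{eq:poinc}
p_t(\M_0)=f(t)^2\,p_t(B)+2t^3f(t)\big(p_t(Y_1)+p_t(Y_2)\big)+4t^6\,p_t(Y).
\end{equation}
By the Gysin sequence, all terms except the last depend only on $(H^*(B),c_1,c_2)$. It remains to find two bases with the same such triple for which the Betti numbers of $Y$ differ.

\emph{Step 2: two bases.} Let $\Sigma$ be a closed oriented surface of genus $1$ or $2$. Let $\varphi$ be an area-preserving diffeomorphism which acts on $H^1(\Sigma)$ as a single unipotent Jordan block. Such maps exist, since $\mathrm{Sp}(2,\Z)$ and $\mathrm{Sp}(4,\Z)$ contain regular unipotent elements. Let $\Gamma$ be the mapping torus of $\varphi$, and let $\theta$ be the pullback of the normalized angular form of the circle.

Choose a closed $2$-form $\eta$ on $\Gamma$ which is positive on the fibres, has rational class, and satisfies $\int\theta\eta=1$. We have $b_1(\Gamma)=2$. So there is a closed $1$-form $\alpha$ with non-zero integral class and $\int\alpha\eta=0$, and $\theta,\alpha$ form a basis of $H^1(\Gamma)$.

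The restriction $\alpha_\Sigma\in H^1(\Sigma)$ spans $\ker(\varphi^*-1)$, and therefore lies in the image of $\varphi^*-1$. By the Wang sequence $\theta\alpha=d\gamma$ for some $1$-form $\gamma$. This form is closed on the fibres, and its class there satisfies $(\varphi^*-1)\gamma_\Sigma=\pm\alpha_\Sigma$. In particular all products of classes in $H^1(\Gamma)$ vanish. By Poincar\'e duality, the ring $H^*(\Gamma)$ with the classes $\theta,\alpha,\eta$ is the same for both genera.

Now put $B:=\Gamma\times T^3$, and let $f_1,f_2,f_3$ be the standard $1$-forms on $T^3$. As in Thurston's construction \cite{Th}, the form
\[
\omega:=\eta+\theta f_3+f_1f_2
\]
is symplectic. Take $c_1:=\theta f_1$ and $c_2:=\alpha f_2$. The triple $(H^*(B),c_1,c_2)$ does not depend on the genus. Let $M$ and $M'$ be the manifolds of Step 1 for genus $1$ and genus $2$ respectively. They have isomorphic fixed point data.

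\emph{Step 3: the torus bundles.} Consider the Serre spectral sequence of $Y\to B$, whose terms we denote by $\mathsf E_r$. It is computed by the model $\Omega(B)\otimes\Lambda(y_1,y_2)$ with $dy_j=c_j$. The page $\mathsf E_3$ depends only on $(H^*(B),c_1,c_2)$, and the only remaining differentials are $\mathsf E_3^{k,2}\to\mathsf E_3^{k+3,0}$.

The space $\mathsf E_3^{k,2}$ is the annihilator of $c_1$ and $c_2$ in $H^k(B)$. It is zero for $k=0$, and it is spanned by $\theta$ and $\alpha$ for $k=1$. If $xc_j=dv_j$, the differential of $xy_1y_2$ is $\pm[v_1c_2-v_2c_1]$. For $x=\theta$ and $x=\alpha$ this gives
\[
\pm[\gamma\theta]\,f_1f_2\qquad\text{and}\qquad\pm[\gamma\alpha]\,f_1f_2\qquad\text{in }H^4(B)/(c_1,c_2).
\]
The ideal $(c_1,c_2)$ has no component in $H^2(\Gamma)f_1f_2$, because products in $H^1(\Gamma)$ vanish. Pair the classes $[\gamma\theta]$ and $[\gamma\alpha]$ with $\theta$ and $\alpha$. This shows that they are independent if
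\[
\nu:=\int_\Gamma\theta\gamma\alpha=\int_\Sigma\gamma_\Sigma\,\alpha_\Sigma
\]
is non-zero, and that both vanish if $\nu=0$.

In genus $1$ the classes $\gamma_\Sigma,\alpha_\Sigma$ form a basis of $H^1(\Sigma)$, so $\nu\ne0$. In genus $2$ the Jordan block has size four, so $\gamma_\Sigma$ lies in the image of $\varphi^*-1$. This image is orthogonal to $\ker(\varphi^*-1)$, so $\nu=0$.

Hence the two torus bundles $Y$ and $Y'$ have the same Betti numbers in degrees at most $2$, and $b_3(Y')=b_3(Y)+2$. By \eqref{eq:poinc} we get $b_9(\M'_0)=b_9(\M_0)+8$.

Finally, $M$ and $M'$ have isomorphic Kirwan complexes, so $b_9(\M_0)<b_9(\M'_0)\le\dim H^9(K)$. Thus the spectral sequence of $M$ does not degenerate. Since $d=2$, the only possible differential is $d_2\colon E_2^{0,*}\to E_2^{2,*-1}$. Therefore $\pi^*H^*(\M_0)=E_\infty^{0,*}$ is strictly smaller than $E_2^{0,*}=\iota^*\mathcal B$.
\end{proof}

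\begin{thebibliography}{CLM}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[Br]{Br} M. Brion, \emph{Cohomologie \'equivariante des points semi-stables}, J. Reine Angew. Math. \textbf{421} (1991), 125--140.

\bibitem[CLM]{CLM} S. Cappell, R. Lee and E. Miller, \emph{The action of the Torelli group on the homology of representation spaces is nontrivial}, Topology \textbf{39} (2000), 851--871.

\bibitem[Da]{Da} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), 97--154.

\bibitem[DRS]{DRS} B. Delarue, P. Ramacher and M. Schmitt, \emph{Singular cohomology of symplectic quotients by circle actions and Kirwan surjectivity}, arXiv:2312.03634.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, \emph{On the Chow ring of a geometric quotient}, Ann. of Math. \textbf{130} (1989), 159--187.

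\bibitem[El]{El} A. D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem[GLS]{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

\bibitem[Hu]{Hu} Z. Huang, \emph{Formal neighborhood equivariant cohomology and Kirwan surjectivity at singular values}, arXiv:2610.35936.

\bibitem[Il]{Il} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem[KW]{KW} Y.-H. Kiem and J. Woolf, \emph{The cosupport axiom, equivariant cohomology and the intersection cohomology of certain symplectic quotients}, arXiv:math/0101255.

\bibitem[K84]{K84} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

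\bibitem[K85]{K85} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem[K86]{K86} F. Kirwan, \emph{Rational intersection cohomology of quotient varieties}, Invent. Math. \textbf{86} (1986), 471--505.

\bibitem[Le]{Le} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. \textbf{51} (2005), 117--127.

\bibitem[Ma]{Ma} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem[Mc]{Mc} M. McConnell, \emph{The rational homology of toric varieties is not a combinatorial invariant}, Proc. Amer. Math. Soc. \textbf{105} (1989), 986--991.

\bibitem[Mo]{Mo} J. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem[Ol]{Ol} R. Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. \textbf{103} (1976), 637--644.

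\bibitem[Sj]{Sj} R. Sjamaar, \emph{A de Rham theorem for symplectic quotients}, Pacific J. Math. \textbf{220} (2005), 153--166.

\bibitem[Sl]{Sl} J. S\l omi\'nska, \emph{Homotopy colimits on E-I-categories}, Lecture Notes in Math. \textbf{1474}, Springer, 1991, 273--294.

\bibitem[Th]{Th} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem[TW]{TW} S. Tolman and J. Weitsman, \emph{The cohomology rings of symplectic quotients}, Comm. Anal. Geom. \textbf{11} (2003), 751--773.

\bibitem[We1]{We1} A. Weber, \emph{Weights in the cohomology of toric varieties}, Cent. Eur. J. Math. \textbf{2} (2004), 478--492.

\bibitem[We2]{We2} A. Weber, \emph{Pure homology of algebraic varieties}, Topology \textbf{43} (2004), 635--644.

\bibitem[Wo]{Wo} J. Woolf, \emph{The decomposition theorem and the intersection cohomology of quotients in algebraic geometry}, J. Pure Appl. Algebra \textbf{182} (2003), 317--328.

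\end{thebibliography}

\end{document}
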